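\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PR}{\mathcal{P}_{\mathcal{R}}}

\title{\bfseries Non-universal finite modular\\ Coleman--Weinberg inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite modular Coleman--Weinberg inflation with vector-like quarks that couple to different modular forms.
For any number of pairs, we derive an upper bound on the slow-roll spectral index, with an optimal coefficient.
For universal quarks it reads $n_s\lesssim 1-2/(N_e+1)$.
The existing benchmark points have $N_e\lesssim48$ once their axion-dominated era is included, so that $n_s\lesssim0.960$, more than $4\sigma$ below the combined CMB and DESI value.
We then show that two pairs with different $A_4$ charges give $n_s=0.970$--$0.976$ and $r\sim10^{-5}$, where $N_e$ is calculated from the decays of the modulus.
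The pair that raises $n_s$ also fixes the axion mass at $10^{10}$--$10^{11}\GeV$.
The axion then decays above the electroweak temperature and, unless it starts near its hilltop, supplies less than $2\times10^{-4}$ of the scalar power.
\end{abstract}

\tableofcontents

\section{Introduction}

The tilt of the primordial spectrum is now measured well enough to distinguish between plateau models of inflation.
Planck found $n_s=0.9649\pm0.0042$~\cite{Planck}, while the ACT combination with Planck, lensing and DESI gives $0.9743\pm0.0034$~\cite{ACT}.
A joint analysis of Planck, ACT, SPT and BICEP/Keck yields~\cite{Balkenhol}
\begin{equation}
\label{eq:data}
 n_s=0.9682\pm0.0032\ \ (\text{CMB}),\qquad
 n_s=0.9728\pm0.0029\ \ (\text{CMB+DESI}),
\end{equation}
with $r<0.035$.
The difference between these two values reflects a mild and unexplained tension between the data sets~\cite{Ferreira}, so we compare with both.

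Finite modular symmetry, introduced to describe flavor~\cite{Feruglio}, provides an inflaton candidate in the modulus $\tau$.
Its potential can approach a constant double-exponentially at large $\mathrm{Im}\,\tau$~\cite{AbeModuli,KLdouble}, and it can be stabilized by the Coleman--Weinberg (CW) potential of matter fields~\cite{KNSY,HKK}.
Abe, Goto, Higaki, Kawamura and Kobayashi recently showed that loops of vector-like quarks (VLQs) generate both the plateau and the vacuum~\cite{AGHKK}.
They took the VLQs to be universal, assumed $N_e=55$ e-folds at their benchmark points, and obtained $n_s=0.960$--$0.962$.
As they noted, this lies below the ACT value.

Larger values of $n_s$ have been obtained in modular models with other ingredients.
Ref.~\cite{AOY} adds a Higgs field with a large non-minimal coupling to gravity, and Ref.~\cite{WY} freezes the modulus and uses a matter field as the inflaton.
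It is also known that $n_s$ increases if the last stage of inflation is shortened, for example by a waterfall field~\cite{KLhybrid} or by a step inserted in the potential~\cite{steps}.
To our knowledge, it has not been determined whether, or by how much, the modular CW potential can do this by itself.

In this article, we answer this question for the Lagrangian of Ref.~\cite{AGHKK}, dropping only the assumption of universality.
We first bound $n_s$ in terms of the ratio of the fastest and slowest rates at which the VLQ contributions fall off.
The bound shows that no level, weight or mass scale brings the universal model to the central values in Eq.~\eqref{eq:data}, and that two pairs suffice to approach the bound.
We then construct an $A_4$ model with two pairs that agrees with the data.
A second multiplet is needed in any case to make $\mathrm{Re}\,\tau$ massive~\cite{HKK,AGHKK}.
Here it also sets the tilt, which ties the axion mass and $N_e$ to the inflationary parameters.

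The paper is arranged as follows.
Sec.~\ref{sec:mod} collects the modular forms that we use.
Sec.~\ref{sec:inf} contains the bound and the two-pair model.
We relate $N_e$ to the thermal history in Sec.~\ref{sec:reh}, study the axion in Sec.~\ref{sec:ax}, and conclude in Sec.~\ref{sec:con}.
The coefficient in the bound is evaluated in App.~\ref{app:C}.
All benchmark numbers are obtained by direct evaluation of the displayed formulas, with the intermediate values given in App.~\ref{app:N}.

\section{Finite modular symmetry}
\label{sec:mod}

The modular group acts on the upper half plane by $\tau\to\gamma\tau=(a\tau+b)/(c\tau+d)$.
A singlet modular form of weight $k$ obeys $Y(\gamma\tau)=(c\tau+d)^k\rho(\gamma)Y(\tau)$, where $\rho$ is a one-dimensional representation of the finite modular group $\Gamma_N$ or its double cover.
Hence $x^k|Y|^2$ is invariant, where $x:=2\,\mathrm{Im}\,\tau$.
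We consider forms of weights $k_i\ge0$ that vanish at the cusp,
\begin{equation}
\label{eq:q}
 Y_i=q^{\nu_i}\left(1+c_iq+\cdots\right),\qquad q=e^{2\pi i\tau},\qquad \nu_i>0 .
\end{equation}
With $p_i:=2\pi\nu_i$ and $\theta:=2\pi\,\mathrm{Re}\,\tau$, and for real $c_i$,
\begin{equation}
\label{eq:Y2}
 |Y_i|^2=e^{-p_ix}\left[1+2c_ie^{-\pi x}\cos\theta+\mathcal{O}(|q|^2)\right].
\end{equation}

Our explicit model uses two non-trivial singlets of $\Gamma_3\simeq A_4$,
\begin{align}
\label{eq:forms}
 Y_1&:=Y^{(12)}_{1_1}=\eta^8E_4^2=q^{1/3}(1+472q+\cdots), & (k_1,p_1)&=(12,\,2\pi/3),\notag\\
 Y_2&:=Y^{(8)}_{1_2}=\eta^{16}=q^{2/3}(1-16q+\cdots), & (k_2,p_2)&=(8,\,4\pi/3).
\end{align}
Here $\eta$ is the Dedekind function and $E_4=1+240q+\cdots$ is the Eisenstein series.
Each form is the only one with its weight and representation, so no coefficient is adjusted inside $Y_i$.

\section{Non-universal CW inflation}
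\label{sec:inf}

In units $M_p=1$, the K\"ahler potential and superpotential are~\cite{KNSY,HKK,AGHKK}
\begin{equation}
\label{eq:model}
 K=-h\log x+\sum_i\left(\frac{|Q_i|^2}{x^{k_{Q_i}}}+\frac{|\bar Q_i|^2}{x^{k_{\bar Q_i}}}\right),\qquad
 W=\sum_iM_iY_i(\tau)\bar Q_iQ_i ,
\end{equation}
with $k_i=k_{Q_i}+k_{\bar Q_i}-h$.
Mixed mass terms are absent if, for instance, the pairs carry different gauge charges.
As in Ref.~\cite{AGHKK}, we take the soft masses $m_i^2>0$ and the uplifting term to be independent of $\tau$, and we work at one loop and at leading order in slow roll.

\subsection{CW potential and its slope}

The physical VLQ masses are $m_{Q_i}^2=M_i^2x^{k_i}|Y_i|^2$.
In terms of the renormalization scale $\mu$, we define
\begin{equation}
\label{eq:yz}
 y_i:=\frac{m_{Q_i}^2}{\mu^2}=\frac{M_i^2}{\mu^2}x^{k_i}e^{-p_ix},\qquad z_i:=\frac{m_i^2}{\mu^2},
\end{equation}
where the $\mathcal{O}(|q|)$ terms are dropped until Sec.~\ref{sec:ax}.
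The potential is $V=V_c+\sum_iV_i$, where the constant $V_c$ cancels the vacuum energy and
\begin{equation}
\label{eq:Vi}
 V_i=\frac{\mu^4}{32\pi^2}\left[(y_i+z_i)^2\left(\log(y_i+z_i)-\frac32\right)-y_i^2\left(\log y_i-\frac32\right)\right].
\end{equation}
This is the normalization of Ref.~\cite{AGHKK}.
Gauge multiplicities can be included by repeating the index $i$.

It is useful to introduce
\begin{equation}
\label{eq:lD}
 \ell_i:=-\int_0^1\dd v\,\log(y_i+vz_i),\qquad
 D_i:=-y_i\frac{\partial\ell_i}{\partial y_i}=\int_0^1\dd v\,\frac{y_i}{y_i+vz_i}.
\end{equation}
Differentiating Eq.~\eqref{eq:Vi} gives $\partial V_i/\partial y_i=-m_i^2\mu^2\ell_i/(16\pi^2)$.
The slope $S_i$ generated by each pair and its fall-off rate $g_i$ are therefore
\begin{align}
 S_i&:=\frac{\dd V_i}{\dd\log x}=\frac{m_i^2\mu^2}{16\pi^2}\,(p_ix-k_i)\,y_i\ell_i,
 \label{eq:S}\\
 g_i&:=-\frac{\dd\log S_i}{\dd\log x}=(p_ix-k_i)\left(1-\frac{D_i}{\ell_i}\right)-1-\frac{k_i}{p_ix-k_i}.
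 \label{eq:g}
\end{align}
These expressions are exact in $z_i/y_i$.

We say that a pair is on its plateau at $x$ if
\begin{equation}
\label{eq:plateau}
 p_ix>k_i,\qquad \ell_i>D_i .
\end{equation}
Since $0<D_i<1$, the second condition holds whenever $y_i+z_i<1/e$.
Suppose that Eq.~\eqref{eq:plateau} holds at some point, and let $x$ increase from there.
Then $y_i$ decreases, so $\ell_i$ increases and $D_i$ decreases by Eq.~\eqref{eq:lD}.
The conditions thus continue to hold, and $S_i$ stays positive.
The first term of Eq.~\eqref{eq:g} is a product of positive increasing factors, and the remainder is non-decreasing.
Hence \emph{$g_i$ increases with $x$ on the plateau}.
This is the property of the CW potential on which our bound rests.

\subsection{Slow-roll parameters and the bound on the spectral index}
\label{sec:bound}

The canonical inflaton is $\phi=\sqrt{h/2}\,\log(x/2)$, so that
\begin{equation}
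\label{eq:SR}
 \epsilon_V=\frac{\left(\sum_iS_i\right)^2}{hV^2},\qquad
 \eta_V=-\frac{2\sum_ig_iS_i}{hV},\qquad
 N_e=\frac h2\int_{x_f}^{x_*}\frac{\dd x}{x}\frac{V}{\sum_iS_i}.
\end{equation}
The subscript $*$ denotes horizon exit.
The subscript $f$ denotes the end of slow roll at $\eta_V=-1$, which on these plateaus occurs while $\epsilon_V\ll1$.
The observables are $n_s=1-6\epsilon_{V*}+2\eta_{V*}$ and $r=16\epsilon_{V*}$.

Consider any number of pairs that satisfy Eq.~\eqref{eq:plateau} at $x_f$ and have $g_{i*}>0$.
Let $g_-$ and $g_+$ be the smallest and largest of the $g_{i*}$, and let $\kappa:=g_+/g_-$.
We show that
\begin{equation}
\label{eq:bound}
 n_s\le1-\frac{2\,C(\kappa)}{N_e+1}\,\frac{V_f}{V_*},
\end{equation}
where
\begin{equation}
\label{eq:C}
 C(\kappa):=\min_{b\ge0}I(b,\kappa),\qquad
 I(b,\kappa):=(1+\kappa b)\int_0^1\dd v\,\frac{v^{\kappa-1}}{v^{\kappa-1}+b}.
\end{equation}

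First, set $u:=\log(x_*/x)$.
Since $g_i\le g_{i*}$ along the trajectory,
\begin{equation}
\label{eq:step1}
 S_i\le S_{i*}e^{g_{i*}u},\qquad
 \sum_iS_i\le\Phi(u):=\sum_iS_{i*}e^{g_{i*}u}\qquad(0\le u\le u_f).
\end{equation}
Together with $V\ge V_f$, this gives $N_e\ge(hV_f/2)\int_0^{u_f}\dd u/\Phi$.

Second, extending this integral to infinity adds at most one e-fold.
By the Cauchy--Schwarz inequality, $\log\Phi$ is convex, so it lies above its tangent at $u_f$.
It follows that $\int_{u_f}^\infty\dd u/\Phi\le1/\Phi'(u_f)$.
Moreover,
\begin{equation}
 \Phi'(u_f)\ge\sum_ig_{i*}S_i(x_f)\ge\sum_ig_i(x_f)S_i(x_f)=\frac{hV_f}{2},
\end{equation}
where the equality is the condition $\eta_V=-1$.
Using $|\eta_{V*}|=2\Phi'(0)/(hV_*)$, we obtain
\begin{equation}
\label{eq:step2}
 (N_e+1)\,|\eta_{V*}|\ge\frac{V_f}{V_*}\,\Phi'(0)\int_0^\infty\frac{\dd u}{\Phi(u)}.
\end{equation}

Third, we reduce the sum to two terms by the Edmundson--Madansky argument~\cite{Madansky}.
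Write $g_{i*}=\lambda_ig_-+(1-\lambda_i)g_+$ with $0\le\lambda_i\le1$.
Convexity of the exponential gives
\begin{equation}
 \Phi(u)\le A\left(e^{g_-u}+b\,e^{g_+u}\right),\qquad \Phi'(0)=Ag_-(1+\kappa b),
\end{equation}
where $A=\sum_i\lambda_iS_{i*}$ and $Ab=\sum_i(1-\lambda_i)S_{i*}$.
After the substitution $v=e^{-g_-u}$, the right-hand side of Eq.~\eqref{eq:step2} is seen to be at least $(V_f/V_*)I(b,\kappa)$.
Since $1-n_s\ge2|\eta_{V*}|$, Eq.~\eqref{eq:bound} follows.

The coefficient $C(\kappa)$ cannot be increased.
To see this, take two pairs with forms $\eta^{8m}$ and $\eta^{8n}$, $n>m$.
Send $x_*\to\infty$ at fixed $z_i$, adjusting the $M_i$ so that $\eta_{V*}$ is fixed and $S_{2*}/S_{1*}$ equals the minimizing $b$.
Inflation then covers a range $u=\mathcal{O}(1/x_*)$, over which the fractional changes of $g_i$ and $V$ vanish, and $\kappa\to n/m$.
Every step above becomes an equality except the extension of the integral, which concerns less than one e-fold.
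Thus two pairs attain the bound on $1-n_s$ up to a relative correction $\mathcal{O}(1/N_e)$.

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc}\hline
$\kappa$ & 1 & 2 & 3 & 4 & 5 & 7\\ \hline\hline
minimizing $b$ & any & 0.29 & 0.156 & 0.104 & 0.077 & 0.049\\
$C(\kappa)$ & 1 & 0.896 & 0.775 & 0.682 & 0.609 & 0.505\\
largest $n_s$ & 0.959 & 0.963 & 0.968 & 0.972 & 0.975 & 0.979\\ \hline
\end{tabular}
\caption{The coefficient in Eq.~\eqref{eq:bound}. The last row is for $N_e=48$ and $V_f/V_*=1$.}
\label{tab:C}
\end{table}

Table~\ref{tab:C} lists values of $C(\kappa)$, and App.~\ref{app:C} shows that $C(\kappa)\ge4\kappa/(1+\kappa)^2$.
At $N_e=48$, the CMB+DESI central value requires $\kappa>4$.
Adding an arbitrary second pair is therefore not enough.
For example, the $A_4$ charges $1$ and $2$ give only $\kappa\simeq2$ when $p_ix\gg k_i$.

For universal VLQs we have $\kappa=C=1$.
The monotonicity of $g$ also gives $V_*-V_f\le S(x_f)/g(x_f)=hV_f/[2g(x_f)^2]$, where $S$ is the total slope.
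Hence
\begin{equation}
\label{eq:univ}
 n_s\le1-\frac{2}{N_e+1}\left(1+\frac{h}{2g(x_f)^2}\right)^{-1}
\end{equation}
for every level, weight, soft mass and $\mu$.
At the four benchmark points of Ref.~\cite{AGHKK}, Eq.~\eqref{eq:g} gives $g(x_f)>9$, so the last factor exceeds $0.98$ for $h\le3$.
For $N_e=55$ this means $n_s<0.965$, in agreement with the values found there.

\subsection{Two-pair model and benchmark points}
\label{sec:model}

A large $\kappa$ can be obtained within $A_4$ by giving the larger weight to the form with the smaller charge, since the weight reduces $g_i$ in Eq.~\eqref{eq:g}.
This is the reason for the choice in Eq.~\eqref{eq:forms}.
We take a common soft mass $m_0$, define $z=m_0^2/\mu^2$ and $V_0=m_0^2\mu^2/(16\pi^2)$, and assume $M_1\ll M_2$.
The heavy pair 2 stabilizes the modulus and ends inflation, while the light pair 1 provides most of the slope at horizon exit.

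For $z\ll1$, the vacuum lies at
\begin{equation}
\label{eq:x0}
 y_2(x_0)\simeq1,\qquad x_0>k_2/p_2 .
\end{equation}
We work in the regime $y_i\ll z$ during inflation, where $D_i\to0$ and $\ell_i\to\ell:=1-\log z$.
The potential becomes
\begin{equation}
\label{eq:V2}
 V\simeq V_\infty-V_0\,\ell\,(y_1+y_2),\qquad
 V_\infty\simeq V_0\left[1+\frac z2\left(\log z-\frac32\right)\right].
\end{equation}

We trade $M_1$ and $M_2$ for $x_*$ and $b:=S_{2*}/S_{1*}$, and define
\begin{equation}
\label{eq:psi}
 \psi_i(x):=\frac{xS_i(x)}{x_*S_{i*}}
 =\left(\frac{x}{x_*}\right)^{k_i+1}\frac{p_ix-k_i}{p_ix_*-k_i}\,e^{p_i(x_*-x)} .
\end{equation}
We choose $x_*=9$, which will place the vacuum near $x_0=4$.
Then
\begin{equation}
 g_{1*}=4.098,\qquad g_{2*}=28.43,\qquad \kappa=6.94 .
\end{equation}
The rates $g_i$ vary appreciably along the trajectory, so we evaluate the e-fold integral directly.
Splitting it at $x=7$, as explained in App.~\ref{app:N}, gives
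\begin{equation}
\label{eq:K}
 N_e+1=\frac{hV_*}{2S_{1*}}\,\mathcal{K}(b),\qquad
 \mathcal{K}(b)=\frac19\int_7^9\frac{\dd x}{\psi_1+b\psi_2}+\frac{1}{8339\,b-3.6},
\end{equation}
to about $1\%$ for the parameters below.
Since $\epsilon_V\ll|\eta_V|$, the observables are
\begin{align}
 n_s&=1-\frac{2\,(4.098+28.43\,b)\,\mathcal{K}}{N_e+1},\qquad
 r=\frac{4h(1+b)^2\mathcal{K}^2}{(N_e+1)^2},
 \label{eq:obs}\\
 \alpha_s&=-\frac{(1-n_s)^2}{2}\,\frac{(1+b)(770.2\,b-6.88)}{(4.098+28.43\,b)^2}.
\end{align}
For the running we used $\alpha_s\simeq-2V_\phi V_{\phi\phi\phi}/V^2$, together with
\begin{equation}
 \frac{\dd^3V}{\dd(\log x)^3}=\sum_i\left(g_i^2-\frac{\dd g_i}{\dd\log x}\right)S_i .
\end{equation}

The Lagrangian parameters now follow in turn.
The amplitude $\PR=2.1\times10^{-9}$ fixes $V_\infty\simeq V_*=3\pi^2r\PR/2$, and hence $m_0$.
Eqs.~\eqref{eq:K} and \eqref{eq:S} give $y_{i*}$, Eq.~\eqref{eq:yz} gives $M_i$, and Eq.~\eqref{eq:x0} gives $x_0$.
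Finally, $N_e$ is required to equal the value implied by the thermal history of Secs.~\ref{sec:reh} and \ref{sec:ax}.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}\hline
 & A & B & C & D\\ \hline\hline
$b$ & 0.5 & 0.3 & 0.1 & 0.02\\
$\mathcal{K}(b)$ & 0.0397 & 0.0526 & 0.0844 & 0.1360\\ \hline
$M_2/M_p$ & 0.24 & 0.21 & 0.16 & 0.098\\
$M_1$ [$10^{12}$ GeV] & 1.7 & 2.0 & 2.6 & 3.5\\
$m_0$ [$10^{15}$ GeV] & 1.3 & 1.5 & 2.1 & 3.1\\
$x_0$ & 4.29 & 4.20 & 3.96 & 3.46\\ \hline
$N_e$ & 47.2 & 47.4 & 47.6 & 47.9\\
$n_s$ & 0.970 & 0.973 & 0.976 & 0.974\\
$r\times10^6$ & 6.1 & 8.0 & 15 & 32\\
$-\alpha_s\times10^4$ & 7.7 & 6.9 & 4.7 & 1.3\\ \hline
$m_{Q_1}(x_0)$ [$10^{14}$ GeV] & 1.2 & 1.3 & 1.6 & 1.6\\
$m_\phi$ [$10^{13}$ GeV] & 1.5 & 1.7 & 2.0 & 2.3\\
$m_a$ [$10^{10}$ GeV] & 0.93 & 1.3 & 2.8 & 7.5\\
$T_d$ [TeV] & 2.4 & 4.0 & 12 & 44\\
$R\times10^3$ & 1.2 & 1.5 & 2.7 & 6.4\\ \hline
\end{tabular}
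\caption{Benchmark points for $h=1$, $\mu=10^{-2}M_p$ and $x_*=9$.
The gauge couplings and the initial angle $\theta_{\rm in}=0.1$ are those of Ref.~\cite{AGHKK}.
The last four rows are defined in Secs.~\ref{sec:reh} and \ref{sec:ax}.}
\label{tab:BP}
\end{table}

Table~\ref{tab:BP} shows the results.
All four points lie within $1.1\sigma$ of the CMB+DESI value.
Point A is within $1\sigma$ of the CMB-only value, and B, C and D are within $1\sigma$ of the ACT combination.
The tilt passes through a maximum as a function of $b$, so the agreement persists while $b$ changes by a factor of 25 and $M_1/M_2$ by a factor of 5.
Higher orders in slow roll are expected to shift $n_s$ by $\mathcal{O}(10^{-3})$.

The vacuum has $|q|^{1/3}=0.011$--$0.027$, so the possible connection to flavor hierarchies noted in Ref.~\cite{AGHKK} is retained.
The inflaton cannot overshoot this vacuum.
At the maximum $x=k_2/p_2$ we have $y_2=0.059\,M_2^2/\mu^2>5$, so the barrier $V\simeq V_0[1+y_2(\log y_2-1)]$ is higher than the plateau.

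\section{Reheating after inflation}
\label{sec:reh}

The inflaton mass is set by the heavy pair,
\begin{equation}
 m_\phi\simeq\sqrt{\frac{2V_0}{h}}\,(p_2x_0-k_2).
\end{equation}
It is smaller than $m_0$ and both VLQ masses, so decays into these states are closed.
We adopt the gauge kinetic function of Ref.~\cite{AGHKK}, $f_G=f_0+k_G\log\eta(\tau)/(8\pi^2)$.
We also use its benchmark values $k_G=12$, $\mathrm{Re}f_G=2$ and $\alpha_G=1/24$, with $12$ gauge bosons.
The total width and the branching fraction into axion pairs given there are
\begin{equation}
 \Gamma_\phi=\frac{m_\phi^3}{16\pi hB_a},\qquad
 B_a=\left(1+\frac{3x_0^2}{128\pi^2}\right)^{-1}\simeq0.96\text{--}0.97 .
\end{equation}
Most of the energy thus passes to the axion, whose decay produces the final thermal bath.

Such a late decay lowers $N_e$~\cite{LiddleLeach,DM,CDMQ}.
Let $\mathsf{a}$ be the scale factor, and let the last dominant species decay at temperature $T_d$ with energy density $\rho_d$.
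We define $R$ by $\rho_d\mathsf{a}_d^3=R\,\rho_f\mathsf{a}_f^3$, where $\rho_f\simeq3H_*^2$.
For a sudden decay, the entropy density obeys $\rho_d=3T_ds_d/4$ and $s_d\mathsf{a}_d^3=s_0\mathsf{a}_0^3$.
The pivot wavenumber $k_*=\mathsf{a}_*H_*$ then satisfies
\begin{equation}
 e^{3N_e}=s_0\left(\frac{\mathsf{a}_0}{k_*}\right)^3\frac{H_*T_d}{4R}.
\end{equation}
With $s_0=2891\,\mathrm{cm}^{-3}$ and $k_*/\mathsf{a}_0=0.05\,\mathrm{Mpc}^{-1}$, this is
\begin{equation}
\label{eq:Ne}
 N_e=61.58+\frac13\log\frac{H_*T_d}{RM_p^2}
 =49.5+\frac13\log\left(\frac{H_*}{10^{12}\GeV}\,\frac{T_d/R}{10^9\GeV}\right).
\end{equation}

We first apply this relation to the universal model.
In the notation of Ref.~\cite{AGHKK}, $T_d/R=T_R/\Delta$, where $T_R$ is the temperature at inflaton decay and $\Delta$ is the dilution factor.
The values of $r$, $T_R$ and $\Delta$ in Table~2 of that paper, with $H_*=\pi\sqrt{r\PR/2}$, give
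\begin{equation}
 N_e\simeq47.4,\quad44.5,\quad48.0,\quad45.3
\end{equation}
at its four points, in place of the assumed $55$.
Eq.~\eqref{eq:univ} then implies $n_s\lesssim0.960$.
This is $4.4\sigma$ below the CMB+DESI value and $2.6\sigma$ below the CMB-only value.
Removing the axion era would not close the gap.
Instantaneous reheating at $H_*=10^{12}\GeV$ gives $N_e\simeq54$, whereas the CMB+DESI $2\sigma$ range requires $N_e>58$.

\section{Axion cosmology}
\label{sec:ax}

\subsection{Axion mass and decay}

With the heavy pair alone, the potential depends on $\tau$ only through $y_2$, and the curve $y_2=\text{const.}$ through the vacuum is flat.
A second pair lifts this direction~\cite{HKK}.
By Eq.~\eqref{eq:Y2}, the curve is $\delta\log x=2c_2e^{-\pi x_0}\cos\theta/(p_2x_0-k_2)$.
Along it,
\begin{equation}
 \delta\log y_1=2\,c_{\rm eff}\,e^{-\pi x_0}\cos\theta,\qquad
 c_{\rm eff}=c_1-c_2\,\frac{p_1x_0-k_1}{p_2x_0-k_2}\simeq460\text{--}467 .
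\end{equation}
Since $y_1\ll z$ also in the vacuum, the axion potential is $-\Lambda^4\cos\theta$, with
\begin{equation}
\label{eq:ma}
 \Lambda^4=2\,c_{\rm eff}\,e^{-\pi x_0}\,V_0\,\ell\,y_1(x_0),\qquad
 m_a=\frac{\Lambda^2}{f_a},\qquad
 f_a=\frac{\sqrt{h/2}}{\pi x_0}.
\end{equation}
Every quantity here was already fixed in Sec.~\ref{sec:model}.
We find $m_a/H_*\simeq0.015$--$0.05$, so the axion starts to oscillate after inflation.

The width into gauge bosons given in Ref.~\cite{AGHKK} and the decay temperature are
\begin{equation}
 \Gamma_a=\frac{12\,\alpha_G^2}{4096\pi^3}\frac{m_a^3}{f_a^2},\qquad
 T_d=\left(\frac{90}{106.75\,\pi^2}\right)^{1/4}\sqrt{\Gamma_a}.
\end{equation}
We obtain $T_d=2$--$44$~TeV, compared with $1$~MeV--$180$~GeV at the benchmark points of Ref.~\cite{AGHKK}.
The decay is far earlier than nucleosynthesis, and electroweak sphalerons are still active after it.
A factor of four in $\Gamma_a$ would change $N_e$ by $0.23$ and $n_s$ by about $10^{-4}$.

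\subsection{Abundance and fluctuations}

There are two axion populations.
Inflaton decay produces $2B_a$ axions per inflaton.
They become non-relativistic at $H\sim\Gamma_\phi(2m_a/m_\phi)^2$, which exceeds $\Gamma_a$ by more than five orders of magnitude.
In addition, the homogeneous field oscillates.
Since $m_a\gg\Gamma_\phi$, it starts to do so while the inflaton dominates with $\rho_\phi=4/(3t^2)$.
In the harmonic approximation, $\theta=\theta_{\rm in}\sin(m_at)/(m_at)$, so that $\rho_a\to f_a^2\theta_{\rm in}^2/(2t^2)$.
Adding the two contributions gives
\begin{equation}
\label{eq:R}
 R=R_{\rm dec}+\frac38f_a^2\theta_{\rm in}^2,\qquad R_{\rm dec}:=\frac{2B_am_a}{m_\phi}.
\end{equation}
Eq.~\eqref{eq:Ne} then yields the values of $N_e$ in Table~\ref{tab:BP}.
Raising $\theta_{\rm in}$ from $0.1$ to $1$ lowers them by less than $0.3$.

During inflation the decay constant is $f_{a*}=f_ax_0/x_*$, and the angle acquires a fluctuation $\delta\theta=H_*/(2\pi f_{a*})$.
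As the axions dominate before they decay, they contribute $\zeta_a=\frac13\,\delta\log R$ to the curvature perturbation~\cite{LUW}.
The inequality between the arithmetic and geometric means gives $|\partial\log R/\partial\theta_{\rm in}|^2\le3f_a^2/(8R_{\rm dec})$.
With $\PR=2H_*^2/(\pi^2r)$, we find
\begin{equation}
 \frac{\mathcal{P}_{\zeta_a}}{\PR}\le\frac{r}{192\,R_{\rm dec}}\left(\frac{x_*}{x_0}\right)^2<2\times10^{-4}
\end{equation}
at all four points.
This holds for every $\theta_{\rm in}$ for which the harmonic approximation applies, and it justifies the single-field calculation of Sec.~\ref{sec:inf}.
If dark matter and the baryon asymmetry are generated from the bath after it has thermalized, they share its perturbation and carry no isocurvature mode.

\section{Conclusions}
\label{sec:con}

We have determined how far the CW potential of singlet VLQs can raise the spectral index on the modular plateau.
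The answer is Eq.~\eqref{eq:bound}, which holds for any number of pairs and whose coefficient is optimal.
It shows that the low $n_s$ of the universal model is a property of its potential that no choice of modular form removes.
The axion-dominated era increases the discrepancy with the data.

Two pairs coupled to $Y^{(12)}_{1_1}$ and $Y^{(8)}_{1_2}$ remove the discrepancy within the same Lagrangian.
They give $n_s=0.970$--$0.976$ at the value $N_e\simeq47$--$48$ implied by their own thermal history.
At these points $r=(0.6\text{--}3)\times10^{-5}$, and the running is negative with $|\alpha_s|<10^{-3}$.
The axion mass is determined, and the axion decays above the electroweak temperature.

The value of $n_s$ is not a parameter-free prediction.
It depends on $M_1$, which takes the place of the free scale of the axion potential in Ref.~\cite{AGHKK}.
The ratio $M_1/M_2\sim10^{-5}$ is an input, although it is protected by the chiral symmetry of the light pair.
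We have also kept the assumptions of a constant uplift, constant soft masses and perturbative reheating, and we have not included higher loops.
Deriving these from a complete supersymmetry-breaking sector remains open.

\appendix

\section{The coefficient $C(\kappa)$}
\label{app:C}

Let $n=\kappa-1>0$, and denote the integral in Eq.~\eqref{eq:C} by $G(b)$.
Rescaling $v$ by $b^{1/n}$ and differentiating gives $nb\,G'=G-1/(1+b)$.
Hence
\begin{equation}
 nb\,\frac{\partial I}{\partial b}=\frac{1+\kappa^2b}{1+\kappa b}\,(I-P),\qquad
 P(b):=\left[1+\frac{(\kappa-1)^2b}{(1+\kappa b)^2}\right]^{-1}.
\end{equation}
The function $P<1$ decreases for $b<1/\kappa$ and increases for $b>1/\kappa$, while $I\to1$ as $b\to0$ and as $b\to\infty$.

If $I\le P$ at some $b\ge1/\kappa$, then $I$ would stay below $P$ and decrease from there on, contradicting $I\to1$.
Thus $I$ increases for $b\ge1/\kappa$.
For $b<1/\kappa$, every stationary point is a strict minimum, because $(I-P)'=-P'>0$ there.
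There is therefore exactly one stationary point, and it is the global minimum.
Since $I=P$ at that point,
\begin{equation}
 C(\kappa)\ge P(1/\kappa)=\frac{4\kappa}{(1+\kappa)^2}.
\end{equation}

The entries of Table~\ref{tab:C} follow from
\begin{equation}
 I(b,2)=(1+2b)\left[1-b\log\left(1+\frac1b\right)\right]
\end{equation}
and, for $n>1$ and $b<1$, from
\begin{equation}
 I(b,\kappa)=(1+\kappa b)\left[1-\frac{\pi\,b^{1/n}}{n\sin(\pi/n)}-\sum_{j=1}^\infty\frac{(-b)^j}{jn-1}\right].
\end{equation}

\section{Evaluation of the e-fold integral}
\label{app:N}

For $x_*=9$, Eq.~\eqref{eq:psi} gives
\begin{center}
\small
\begin{tabular}{c|ccccccccc}\hline
$x$ & 9 & 8.75 & 8.5 & 8.25 & 8 & 7.75 & 7.5 & 7.25 & 7\\ \hline\hline
$\psi_1$ & 1 & 1.081 & 1.148 & 1.196 & 1.219 & 1.212 & 1.171 & 1.092 & 0.976\\
$\psi_2$ & 1 & 2.134 & 4.512 & 9.456 & 19.62 & 40.30 & 81.83 & 164.2 & 325.2\\ \hline
\end{tabular}
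\end{center}
Simpson's rule on these nodes yields
\begin{equation}
 \int_7^9\frac{\dd x}{\psi_1+b\psi_2}=0.3552,\quad0.4695,\quad0.7484,\quad1.169
\end{equation}
for points A--D.
Doubling the step changes these values by less than $0.4\%$.

Slow roll ends between $x_f\simeq7.5$ (A) and $x_f\simeq6.7$ (D).
For constant $V$, the e-fold number along the trajectory obeys
\begin{equation}
 \frac{\dd}{\dd N_e}\frac{1}{|\eta_V|}=\frac{V_\phi V_{\phi\phi\phi}}{V_{\phi\phi}^2}.
\end{equation}
Between $x_f$ and $7$ the heavy pair dominates, and the right-hand side lies between $0.9$ and $1.1$.
The signed number of e-folds in this interval is thus $1/|\eta_V(7)|-1$ to within $10\%$.
Its magnitude is at most $1.2$, so the error is about $0.1$ e-fold or less.
From $g_1(7)=-2.85$ and $g_2(7)=19.946$,
\begin{equation}
 |\eta_V(7)|=\frac{2S_{1*}}{hV_*}\cdot\frac97\,\big(g_1\psi_1+b\,g_2\psi_2\big)\Big|_{x=7}
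 =\frac{2S_{1*}}{hV_*}\,(8339\,b-3.6),
\end{equation}
which completes Eq.~\eqref{eq:K}.

The remaining approximations can be checked at the benchmark points, where $z=0.003$--$0.017$.
The potential varies by less than $0.2\%$ during slow roll, and the $\mathcal{O}(|q|)$ terms in Eq.~\eqref{eq:Y2} are below $10^{-6}$.
The leading correction to $\ell_i$ is $-(y_i/z)[1+\log(z/y_i)]$.
It is below $1\%$ for $x\ge8$, where most of the e-folds accumulate, and at most about $3\%$ at $x_f$.
The combined error in $1-n_s$ is about $1\%$.

As an example, we list the full chain for point B in Planck units.
For $N_e=47.4$, Eqs.~\eqref{eq:K} and \eqref{eq:obs} give $S_{1*}/V_*=5.43\times10^{-4}$ and $r=7.97\times10^{-6}$.
Then
\begin{align}
 V_*&=2.48\times10^{-13}, & z&=3.97\times10^{-3}, & \ell&=6.53,\notag\\
 y_{1*}&=1.20\times10^{-5}, & y_{2*}&=8.29\times10^{-7}, & x_0&=4.20,\notag\\
 M_1/\mu&=8.07\times10^{-5}, & M_2/\mu&=21.3, & y_1(x_0)&=2.97\times10^{-5},\notag\\
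 m_\phi&=6.81\times10^{-6}, & f_a&=0.0536, & m_a&=5.41\times10^{-9},\notag\\
 T_d&=1.63\times10^{-15}, & R&=1.54\times10^{-3}, & H_*&=2.87\times10^{-7}.
\end{align}
Eq.~\eqref{eq:Ne} returns $N_e=61.58-14.21\simeq47.4$, as required.

\end{document}
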